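\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\bar{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tail}{\mathcal{T}}
\newcommand{\Cfb}{C^{\mathrm{fb}}}

\begin{document}
\allowdisplaybreaks

\title{The Energy Harvesting Channel with a Finite Battery:\\ A Sharp Factor of Two and the Exact Low-SNR Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the AWGN channel whose transmitter is powered by random energy arrivals through a finite battery. The arrivals are seen causally by the transmitter and are hidden from the receiver. Known approximations of the capacity have an additive gap of several bits, and so give no information when power is scarce. We prove two results that cover this regime. First, for every i.i.d.\ arrival process, battery size and signal-to-noise ratio (SNR), the capacity is at least one half of that of an AWGN channel with the same average power. The constant one half is optimal. Second, for every stationary ergodic arrival process on a finite alphabet, we determine the exact first-order capacity as the SNR tends to zero, and show that feedback does not change it. It is the value of a power control problem that rewards the predictable part of the transmitted amplitude rather than the transmitted energy. For i.i.d.\ arrivals this is a scalar control problem with a square-root reward, and hiding the arrivals from the receiver costs at most 3 dB. For Markov arrivals the cost can be arbitrarily large.
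\end{abstract}

\section{Introduction}

A radio that lives on harvested energy usually has very little of it. It collects small amounts at random times, keeps them in a small battery, and talks to a receiver that cannot see when they arrive. The standard model of such a link is the channel $Y_t=X_t+N_t$, with i.i.d.\ noise $N_t\sim\mathcal N(0,1)$ and the input constraint
\begin{equation}\label{eq:battery}
X_t^2\le B_t,\qquad B_t=\min\{B_{t-1}-X_{t-1}^2+E_t,\ \B\}.
\end{equation}
Here $E_t$ is the energy that arrives at time $t$ and $\B$ is the battery size.

The average transmitted power cannot exceed $\mu=\E[\min\{E_t,\B\}]$, so the capacity $C$ is at most $\frac12\ln(1+\mu)$ nats. Shaviv, Nguyen and \"Ozg\"ur \cite{SNO} proved that, for i.i.d.\ arrivals, $C$ is within $3.85$ bits of this bound. Their result describes the bandwidth-limited regime $\mu\gg1$. It leaves the power-limited regime open, since the lower bound is negative whenever $\mu$ is below 23 dB. They closed by asking for a multiplicative approximation and for a treatment of arrivals with memory. We address the following questions:
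\begin{itemize}
\item Is $C$ always a fixed fraction of the AWGN capacity, and what is the best fraction?
\item What exactly is the capacity at low SNR, and which features of the arrivals determine it?
\item How is the answer affected by memory in the arrivals, or by feedback?
\end{itemize}

\subsection{Our Contribution}

We show that for all i.i.d.\ arrivals and all battery sizes,
\begin{equation}\label{eq:half}
\tfrac14\ln(1+\mu)\le C\le\tfrac12\ln(1+\mu),
\end{equation}
and that neither constant can be improved. Random arrivals, battery overflow, the amplitude limit and the receiver's ignorance can together remove half of the capacity, but never more. The lower bound in \eqref{eq:half} exceeds that of \cite{SNO} at every SNR up to 46 dB.

We then find the capacity exactly, to first order, in the power-limited regime. Multiply the arrivals and the battery size by $\varepsilon$, and call the resulting capacity $C(\varepsilon)$. For every stationary ergodic arrival process,
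\begin{equation}\label{eq:slope}
\lim_{\varepsilon\to0}\frac{C(\varepsilon)}{\varepsilon}
=\frac12\sup_g\ \E\Big[\big(\E[\sqrt g\mid\Tail]\big)^2\Big].
\end{equation}
The supremum is over stationary online power control policies, and $g$ is the energy that the policy spends in one slot. The $\sigma$-field $\Tail$ holds what the arbitrarily remote past of the arrivals determines, such as the phase of a daily cycle.

Formula \eqref{eq:slope} has a simple reading. To the receiver, the amplitude $\sqrt g$ is an unknown fading coefficient. At vanishing SNR the receiver can learn the part of it that is determined by $\Tail$, and nothing else. The transmitter should therefore maximize the predictable amplitude. This sets the power-limited regime apart from the one studied in \cite{SNO}. There, capacity follows the throughput $\E[\frac12\ln(1+g)]$, and the mean $\mu$ is a sufficient description of the arrivals. Here, the throughput overestimates the capacity for every nondegenerate i.i.d.\ arrival law.

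We do not obtain the exact capacity at moderate SNR. The proof of \eqref{eq:half} is analytic, except for the numerical values of six one-dimensional Gaussian integrals listed in Table~\ref{tab}.

\subsection{Related Work}

With an infinite battery the AWGN capacity is achievable \cite{OU}. For a finite battery, multi-letter formulas and bounds appear in \cite{SNO,MH}. Constant arrivals are studied in \cite{JA} and Bernoulli arrivals in \cite{DFO,SOP}. The additive approximation of \cite{SNO} extends the one obtained for Bernoulli arrivals in \cite{DFO}. The paper \cite{SNO} also compares capacity with throughput multiplicatively. When the receiver does not see the arrivals, however, its lower bound subtracts the entropy rate of the power sequence, and this term does not vanish with the SNR.

Multiplicative guarantees are well developed for the throughput itself. Shaviv and \"Ozg\"ur \cite{SO} showed that spending a fixed fraction of the battery achieves half of $\frac12\ln(1+\mu)$. This was improved in \cite{YC} and extended to other concave rewards in \cite{ABU}. Block i.i.d.\ arrivals are treated in \cite{SOb}. Throughput is an upper bound on capacity, so these results do not imply \eqref{eq:half}. We are not aware of an earlier multiplicative bound, or exact low-SNR formula, for general arrivals known only at the transmitter.

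We borrow several ideas. From \cite{SO} we take fixed-fraction policies and the observation that concavity makes Bernoulli arrivals the worst case. Our achievable rates treat an unknown gain as noise and use a mismatched decoder, as in \cite{Med,KS}. The role of the mean of an unknown gain at low SNR is familiar from fading channels; see \cite{Ver}. We also use the classical fact that the tail of a stationary process has zero entropy \cite{RS}.

\subsection{Organization of the Paper}

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. Section~\ref{sec:half} proves the factor of two and Section~\ref{sec:low} proves the low-SNR formula. These two sections can be read in either order. Elementary inequalities and the corollaries are proved in the appendices.

\section{System Model}\label{sec:model}

Rates are in nats. The arrivals $(E_t)_{t\in\mathbb Z}$ form a stationary ergodic process on a finite set of nonnegative numbers. Replacing $E_t$ by $\min\{E_t,\B\}$ does not change \eqref{eq:battery}, so we assume $E_t\le\B$. We write
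\[
\mu=\E[E_t]>0,\qquad q=\mu/\B\in(0,1].
\]

Transmission starts at time $1$ with a full battery. The message $W$, the arrivals and the noise are independent. The input $X_t$ is a function of $(W,E_1^t)$ and must satisfy \eqref{eq:battery}. The decoder sees only $Y^n$. The capacity $C$ is the supremum of the rates achievable with vanishing average error probability. If $X_t$ may also depend on $Y^{t-1}$, we denote the capacity by $\Cfb$.

We write $C(\varepsilon)$ and $\Cfb(\varepsilon)$ for the capacities with arrivals $\varepsilon E_t$ and battery size $\varepsilon\B$. Equivalently, \eqref{eq:battery} is unchanged and the channel is $Y_t=\sqrt\varepsilon X_t+N_t$.

We use two results of \cite{SNO}.
\begin{itemize}
\item[(F1)] (\cite[Thms.~1 and 2]{SNO}) For i.i.d.\ arrivals, $C\le\frac12\ln(1+\mu)$ and $C=\lim_n\frac1n\sup I(U^n;Y^n)$. The supremum is over random maps $U_t:E_1^t\mapsto X_t$, independent of the arrivals, that satisfy \eqref{eq:battery} for every arrival sequence.
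\item[(F2)] (\cite[App.~C]{SNO}) Energies $g_1,\dots,g_n\ge0$ can be drawn from an initially full battery if and only if, for all $1\le i\le t\le n$,
\begin{equation}\label{eq:window}
\sum_{j=i}^t g_j\le\B+\sum_{j=i+1}^tE_j.
\end{equation}
\end{itemize}

\subsection{Stationary Policies}

Let $\tau$ be the time shift, so that $E_t=E_0\circ\tau^t$. For a function $f$ of the arrival sequence, put $f_t=f\circ\tau^t$. Define
\[
\F_t=\sigma(E_s:s\le t),\qquad \Tail=\bigcap_t\F_t.
\]
A \emph{stationary policy} is an $\F_0$-measurable $g\ge0$ whose shifts $g_t$ satisfy \eqref{eq:window} almost surely for all $i\le t$. Every such policy has $g\le\B$ and $\E[g]\le\mu$. We set
\begin{equation}\label{eq:Gamma}
\Gamma=\sup_g\ \E\Big[\big(\E[\sqrt g\mid\Tail]\big)^2\Big],
\end{equation}
with the supremum over stationary policies. By Jensen's inequality, $\Gamma\le\mu$.

\section{Main Results}\label{sec:results}

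Our first theorem holds at every SNR.

\begin{theorem}\label{thm:half}
For every i.i.d.\ arrival process and every battery size,
\[
\frac12\le\frac{C}{\frac12\ln(1+\mu)}\le1.
\]
The infimum of this ratio over arrival laws and battery sizes is $\frac12$, and its supremum is $1$.
\end{theorem}

The lower bound extends to arbitrary arrival laws, because the transmitter can round the arrivals down to a fine grid. The proof is in Section~\ref{sec:half}. The optimality of the constants comes from the next theorem, which is proved in Section~\ref{sec:low}.

\begin{theorem}\label{thm:low}
For every stationary ergodic arrival process and every battery size,
\[
\lim_{\varepsilon\to0}\frac{C(\varepsilon)}\varepsilon
=\lim_{\varepsilon\to0}\frac{\Cfb(\varepsilon)}\varepsilon=\frac\Gamma2 .
\]
Moreover, $C(\varepsilon)\ge\frac12(\varepsilon\Gamma-\varepsilon^2\B^2)$ for all $\varepsilon>0$.
\end{theorem}

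If the arrivals are i.i.d., or form an irreducible aperiodic Markov chain, then $\Tail$ is trivial and
\begin{equation}\label{eq:sqrt}
\Gamma=\Big(\sup_g\E[\sqrt g\,]\Big)^2.
\end{equation}
The supremum is an online power control problem with reward $\sqrt g$ in place of $\frac12\ln(1+g)$. For i.i.d.\ arrivals its exact range is as follows.

\begin{corollary}\label{cor:iid}
For i.i.d.\ arrivals,
\[
\frac{\mu}{2-q}\le\Gamma\le\mu .
\]
The lower bound is attained by Bernoulli arrivals, $E_t\in\{0,\B\}$. The upper bound is attained if and only if $E_t$ is constant.
\end{corollary}

For comparison, suppose the receiver also sees the arrivals. Sending $\pm\sqrt{E_t}$ then achieves $\varepsilon\mu/2-O(\varepsilon^2)$. Thus $\mu/\Gamma$ is the factor in energy per bit that is lost, at low SNR, by hiding the arrivals from the receiver. It is below 3 dB for i.i.d.\ arrivals. With memory, no such bound exists.

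\begin{corollary}\label{cor:memory}
For every $q\in(0,\frac12]$ there is a two-state Markov arrival process with $\mu=q\B$ and $\Gamma\le4q\mu$. On the other hand, $\Gamma=\mu$ for every periodic arrival process with a uniformly random phase.
\end{corollary}

In particular, Theorem~\ref{thm:half} does not extend to Markov arrivals with any positive constant. Both corollaries are proved in Appendix~\ref{app:cor}.

\section{Half of the AWGN Capacity: Proof of Theorem~\ref{thm:half}}\label{sec:half}

In this section the arrivals are i.i.d. We use a single scheme, in which the codeword is a sequence of angles. At each time, the angle splits the stored amplitude into a part that is sent and a part that is kept. Gaussian angles will handle large $\mu$ or large $\B$, and antipodal angles will handle the rest.

\subsection{The Scheme}

Let $\phi_1,\phi_2,\dots$ be i.i.d., symmetric, and independent of the arrivals. Set $b_1=\B$ and
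\begin{equation}\label{eq:scheme}
X_t=\sqrt{b_t}\,\sin\phi_t,\qquad
b_{t+1}=E_{t+1}+\Big(1-\frac{E_{t+1}}{\B}\Big)\,b_t\cos^2\phi_t .
\end{equation}
Note that $b_t$ is independent of $\phi_t$. We always choose the law of the angles so that
\begin{equation}\label{eq:y}
\E[\cos\phi_t]=\frac1{1+qy},
\end{equation}
where $y>0$ is a parameter.

\begin{lemma}\label{lem:moments}
The scheme \eqref{eq:scheme} satisfies \eqref{eq:battery}. With $u=\E[\sin^2\phi_t]$,
\[
\lim_{t\to\infty}\E[X_t^2]=\frac{\mu}{1-q+q/u},\qquad
\liminf_{t\to\infty}\E\big[\sqrt{b_t}\,\big]\ge\sqrt{\B}\ \frac{1+qy}{1+y}.
\]
\end{lemma}

\begin{proof}
Let $\ell_t=b_t\cos^2\phi_t=b_t-X_t^2$. Then $b_{t+1}$ is a convex combination of $\B$ and $\ell_t$, with weight $E_{t+1}/\B$ on $\B$. Hence $b_{t+1}\le\min\{\ell_t+E_{t+1},\B\}$. By induction $b_t\le B_t$, which gives \eqref{eq:battery}.

The weight $E_{t+1}/\B$ has mean $q$ and is independent of $\ell_t$. Therefore
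\begin{align*}
\E[b_{t+1}]&=\mu+(1-q)(1-u)\,\E[b_t],\\
\E\big[\sqrt{b_{t+1}}\big]&\ge q\sqrt{\B}+\frac{1-q}{1+qy}\,\E\big[\sqrt{b_t}\big].
\end{align*}
The second line uses concavity of the square root, $|\cos\phi_t|\ge\cos\phi_t$, and \eqref{eq:y}. Solving the recursions and using $\E[X_t^2]=u\,\E[b_t]$ gives the claim.
\end{proof}

The angles determine admissible maps $U^n$, and $Y^n$ depends on the angles only through these maps. Since the angles are independent, $I(U^n;Y^n)=I(\phi^n;Y^n)\ge\sum_tI(\phi_t;Y_t)$. By (F1),
\begin{equation}\label{eq:single}
C\ge\liminf_{t\to\infty}I(\phi_t;Y_t).
\end{equation}
This remains true if every $X_t$ is multiplied by a constant in $[0,1]$.

\subsection{Gaussian Angles}

\begin{proposition}\label{prop:gauss}
If $\mu\ge21/4$ or $\B\ge10$, then $C\ge\frac14\ln(1+\mu)$.
\end{proposition}

\begin{proof}
Take $\phi_t\sim\mathcal N(0,\sigma^2)$ with $\sigma^2=2\ln(1+qy)$. Then \eqref{eq:y} holds, and
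\[
\E[\phi_t\sin\phi_t]=\frac{\sigma^2}{1+qy},\qquad
u=\frac{1-(1+qy)^{-4}}2 .
\]
By Lemma~\ref{lem:moments}, $\liminf_t\E[\phi_tY_t]/\sigma\ge a$ and $\E[Y_t^2]\to1+P$, where
\begin{equation}\label{eq:aP}
a^2=\frac{\sigma^2\B}{(1+y)^2},\qquad P=\frac{\mu}{1-q+q/u}.
\end{equation}
A Gaussian variable that has correlation coefficient $\rho$ with another variable shares at least $-\frac12\ln(1-\rho^2)$ nats with it. So \eqref{eq:single} gives
\[
C\ge\frac12\ln\Big(1+\frac{a^2}{1+P-a^2}\Big).
\]
This is at least $\frac14\ln(1+\mu)$ provided that
\begin{equation}\label{eq:gaussgoal}
\frac{\mu}{a^2}+\mu\Big(\frac P{a^2}-1\Big)\le1+\sqrt{1+\mu}.
\end{equation}
Appendix~\ref{app:gauss} proves \eqref{eq:gaussgoal} for $y=1/\sqrt{1+\mu}$.
\end{proof}

\subsection{Antipodal Angles}

For $\lambda,A\ge0$ and $N\sim\mathcal N(0,1)$, define
\[
\Psi(\lambda,A)=\E\big[\ln\cosh(\lambda(A+N))\big].
\]

\begin{lemma}\label{lem:psi}
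$\Psi(\lambda,A)$ is convex as a function of $A$. As a function of $A^2$ it is concave and nondecreasing.
\end{lemma}

\begin{proof}
The first claim follows from the convexity of $\ln\cosh$. For the second, note that $f(z)=\ln\cosh(\lambda\sqrt z)$ is concave and nondecreasing, because $\tanh(x)/x$ is positive and decreasing for $x>0$.

The variable $(A+N)^2$ has the law of $N^2+Z_1+\dots+Z_K$, where $K$ is Poisson with mean $A^2/2$, the $Z_j$ are $\chi^2_2$, and all are independent. The sequence $k\mapsto\E f(N^2+Z_1+\dots+Z_k)$ has nonnegative first differences and nonpositive second differences. The first and second derivatives of its Poisson average, with respect to the Poisson mean, are the Poisson averages of these differences.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $y>0$ and $0\le q_0\le q$. Suppose $\alpha,\beta>0$ satisfy
\begin{equation}\label{eq:alphabeta}
\alpha^2\le\frac{y(2+q_0y)}{(1+y)^2},\qquad
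\frac{\beta^2}{\alpha^2}\ge\frac{(1+y)^2}{1+2y+q_0y^2}.
\end{equation}
Then $C\ge\lambda\alpha\sqrt\mu-\Psi(\lambda,\beta\sqrt\mu)$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Take $\phi_t=S_t\arccos\frac1{1+qy}$ with uniform signs $S_t$. Then $u=qy(2+qy)/(1+qy)^2$. By Lemma~\ref{lem:moments}, $\liminf_t\E|X_t|\ge a$ and $\E[X_t^2]\to P$, where now
\[
a^2=\mu\,\frac{y(2+qy)}{(1+y)^2},\qquad
\frac P{a^2}=\frac{(1+y)^2}{1+2y+qy^2}.
\]
By \eqref{eq:alphabeta}, $a\ge\alpha\sqrt\mu$ and $P/a^2\le\beta^2/\alpha^2$. Multiply the input by $\alpha\sqrt\mu/a\le1$. The new input is $S_tA_t$, with $A_t\ge0$ independent of $S_t$, and
\[
\liminf_t\E[A_t]\ge\alpha\sqrt\mu,\qquad \lim_t\E[A_t^2]\le\beta^2\mu.
\]
We have
\begin{align*}
I(S_t;Y_t)&\overset{\text{(i)}}\ge\E\big[\lambda S_tY_t-\ln\cosh(\lambda Y_t)\big]\\
&=\lambda\E[A_t]-\E[\Psi(\lambda,A_t)]\\
&\overset{\text{(ii)}}\ge\lambda\E[A_t]-\Psi\Big(\lambda,\sqrt{\E[A_t^2]}\Big),
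\end{align*}
where (i) bounds $H(S_t|Y_t)$ by the cross entropy with the trial posterior $e^{\lambda S_tY_t}/(2\cosh\lambda Y_t)$, and (ii) is Lemma~\ref{lem:psi} and Jensen's inequality. Now apply \eqref{eq:single}.
\end{proof}

\begin{proposition}\label{prop:binary}
If $\mu<21/4$ and $\B<10$, then $C\ge\frac14\ln(1+\mu)$.
\end{proposition}

This follows from Lemma~\ref{lem:binary} with the parameters given in Appendix~\ref{app:binary}.

\subsection{Completing the Proof}

Propositions~\ref{prop:gauss} and \ref{prop:binary} cover all $\mu$ and $\B$, and the upper bound is in (F1). For Bernoulli arrivals, Theorem~\ref{thm:low} and Corollary~\ref{cor:iid} give
\[
\lim_{\varepsilon\to0}\frac{C(\varepsilon)}{\frac12\ln(1+\varepsilon\mu)}=\frac1{2-q}.
\]
This tends to $\frac12$ as $q\to0$, and equals $1$ at $q=1$. Theorem~\ref{thm:half} follows.

\section{Capacity at Low SNR: Proof of Theorem~\ref{thm:low}}\label{sec:low}

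The arrivals are now stationary and ergodic, and $Y_t=\sqrt\varepsilon X_t+N_t$.

\subsection{Achievability}

We need the following fact \cite{RS}: if $\hat w$ is $\Tail$-measurable and takes finitely many values, then $H(\hat w_1,\dots,\hat w_n)=o(n)$. It lets the decoder search over all likely values of the predictable amplitude at no cost in rate.

Fix $\varepsilon>0$, $\delta>0$ and a stationary policy $g$. Put $w=\E[\sqrt g\mid\Tail]$. Choose a finite-valued $\Tail$-measurable $\hat w\in[0,\sqrt{\B}]$ with $\E[(w-\hat w)^2]\le\delta$.

\subsubsection{The energies}
The policy $g$ may use the infinite past, which the transmitter has not seen. Choose $k$ and a function $g'\in[0,\B]$ of $E_{1-k}^0$ with $\E|g-g'|\le\delta$. Reset $g'_t=0$ for $t<k$. The transmitter spends $\hat g_t=\min\{g'_t,B_t\}$, which is admissible.

To compare $\hat g$ with $g$, let $B^g_t$ be the battery level under $g$, started full at time $1$. By (F2), $g_t\le B^g_t$. Let $\Delta_t=(B^g_t-B_t)^+$. Then
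\begin{equation}\label{eq:repair}
\Delta_{t+1}+(g'_t-\hat g_t)\le\Delta_t+|g'_t-g_t|.
\end{equation}
Indeed, $\Delta_{t+1}\le(B^g_t-g_t-B_t+\hat g_t)^+$, which gives \eqref{eq:repair} when $\hat g_t=g'_t$. Otherwise $\hat g_t=B_t$, and the left side of \eqref{eq:repair} is at most $B^g_t-g_t+g'_t-B_t$.

Summing \eqref{eq:repair}, with $\Delta_1=0$, and applying the ergodic theorem gives
\begin{equation}\label{eq:close}
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n|\hat g_t-g_t|\le2\delta\qquad\text{a.s.}
\end{equation}

\subsubsection{The code}
Fix $R,\gamma>0$. For each of $e^{nR}$ messages draw $n$ independent uniform signs $S_t$, and send $X_t=S_t\sqrt{\hat g_t}$. Let $\Omega_n$ be the set of values of $\hat w_1^n$ that have probability at least $e^{-n\gamma/2}$. Then $|\Omega_n|\le e^{n\gamma/2}$. Since $H(\hat w_1^n)=o(n)$, Markov's inequality gives $\Pr(\hat w_1^n\in\Omega_n)\to1$.

The decoder outputs the unique message whose signs satisfy
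\begin{equation}\label{eq:decoder}
\sum_{t=1}^n\Big[\sqrt\varepsilon\,\omega_tS_tY_t-\ln\cosh(\sqrt\varepsilon\,\omega_tY_t)\Big]\ge n(R+\gamma)
\end{equation}
for some $\omega\in\Omega_n$. For a wrong message and a fixed $\omega$, the exponential of the sum has mean $1$ given $Y^n$. Hence the probability that some wrong message passes is at most $e^{nR}e^{n\gamma/2}e^{-n(R+\gamma)}\to0$.

For the true message take $\omega=\hat w_1^n$, and use $\ln\cosh x\le x^2/2$. The sum in \eqref{eq:decoder} is then at least
\[
\sum_{t=1}^n\Big[\varepsilon\,\hat w_t\sqrt{\hat g_t}+\sqrt\varepsilon\,\hat w_tS_tN_t-\frac\varepsilon2\,\hat w_t^2Y_t^2\Big].
\]
Divide by $n$ and let $n\to\infty$. The middle term averages to zero. By the ergodic theorem, \eqref{eq:close} and $|\sqrt{\hat g_t}-\sqrt{g_t}|\le\sqrt{|\hat g_t-g_t|}$, the lower limit is almost surely at least
\[
\varepsilon\Big(\E[\hat w\sqrt g\,]-\sqrt{2\delta\B}-\tfrac12\E[\hat w^2]-\tfrac12\varepsilon\B^2\Big).
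\]
Since $\hat w$ is $\Tail$-measurable, $\E[\hat w\sqrt g\,]=\E[\hat ww]$, and so $\E[\hat w\sqrt g\,]-\frac12\E[\hat w^2]\ge\frac12\E[w^2]-\frac\delta2$. Letting $\gamma,\delta\to0$ and optimizing over $g$ gives $C(\varepsilon)\ge\frac12(\varepsilon\Gamma-\varepsilon^2\B^2)$.

\subsection{Converse}

We allow feedback. The plan is to extract from any code a stationary policy, together with the receiver's prediction of the amplitude. We then show that, in the limit, this prediction can only be $\Tail$-measurable.

\subsubsection{The rate is governed by the predictable input}
Consider a code of length $n$, and let
\[
m_t=\E[X_t\mid W,Y^{t-1}],\qquad |m_t|\le\sqrt{\B}.
\]
Given $(W,Y^{t-1})$, the density of $Y_t$ relative to $\mathcal N(0,1)$ is a mixture $\Lambda(z)$ of the functions $e^{\sqrt\varepsilon xz-\varepsilon x^2/2}$, with $x$ drawn from the conditional law of $X_t$. Let $X,X'$ be independent draws from that law. For $N\sim\mathcal N(0,1)$,
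\[
\E(\Lambda(N)-1)^2=\E\big[e^{\varepsilon XX'}\big]-1=\varepsilon m_t^2+O(\varepsilon^2),\qquad
\E|\Lambda(N)-1|^3=O(\varepsilon^{3/2}).
\]
The second estimate follows from convexity and $|X|\le\sqrt{\B}$. The constants depend only on $\B$.

For $x\ge0$ we have $x\ln x\le(x-1)+\frac12(x-1)^2+\frac12|x-1|^3$. Therefore
\begin{equation}\label{eq:rate}
\frac1nI(W;Y^n)\le\frac1n\sum_{t=1}^n\E\Big[D\big(P_{Y_t|W,Y^{t-1}}\,\big\|\,\mathcal N(0,1)\big)\Big]
\le\frac\varepsilon{2n}\sum_{t=1}^n\E[m_t^2]+O(\varepsilon^{3/2}).
\end{equation}
The sequence $m^n$ carries little information about the whole arrival process $E$:
\begin{equation}\label{eq:leak}
I(E;m^n)\le I(E;Y^n\mid W)\le\sum_{t=1}^n\big[h(Y_t)-h(N_t)\big]\le\frac{n\varepsilon\B}2 .
\end{equation}

\subsubsection{Averaging over time}
Define $g^{(t)}=\E[X_t^2\mid E]$ and $v^{(t)}=\E[m_t^2\mid E]$. Both are functions of $E_1^t$, because the message and the noise are independent of $E$. Shift them to time $0$ and average:
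\[
\bar g=\frac1n\sum_{t=1}^ng^{(t)}\circ\tau^{-t},\qquad
\bar v=\frac1n\sum_{t=1}^nv^{(t)}\circ\tau^{-t}.
\]
These are $\F_0$-measurable and lie in $[0,\B]$. They satisfy
\begin{equation}\label{eq:cs}
\E[\bar v]=\frac1n\sum_t\E[m_t^2]
\overset{\text{(i)}}=\frac1n\sum_t\E[m_tX_t]
\overset{\text{(ii)}}\le\frac1n\sum_t\E\sqrt{v^{(t)}g^{(t)}}
\overset{\text{(iii)}}\le\E\sqrt{\bar v\bar g},
\end{equation}
where (i) is the definition of $m_t$; (ii) is the Cauchy--Schwarz inequality conditioned on $E$; and (iii) is stationarity and the Cauchy--Schwarz inequality in $t$.

The constraints \eqref{eq:window} are linear, so the $g^{(t)}$ satisfy them. Average these constraints over all windows of length $L$ in $\{1,\dots,n\}$. Fewer than $L^2$ terms near the two ends are left out, so
\begin{equation}\label{eq:almost}
\sum_{j=0}^{L-1}\bar g\circ\tau^j\le\B+\sum_{j=1}^{L-1}E_j+\frac{L^2\B}n .
\end{equation}

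Now choose $\varepsilon\to0$ along a sequence on which $\Cfb(\varepsilon)/\varepsilon$ tends to its upper limit. By Fano's inequality, we can choose codes with $n\to\infty$ and $\frac1nI(W;Y^n)\ge\Cfb(\varepsilon)-o(\varepsilon)$. Along a subsequence, $(\bar v,\bar g)$ converges weakly in $L^2(\F_0)$ to a pair $(v,g)$ with values in $[0,\B]$.

By \eqref{eq:almost}, $g$ is a stationary policy. The functional $\E\sqrt{vg}$ is concave and norm-continuous on such pairs, hence weakly upper semicontinuous. So \eqref{eq:rate} and \eqref{eq:cs} give
\begin{equation}\label{eq:limit}
\limsup_{\varepsilon\to0}\frac{\Cfb(\varepsilon)}\varepsilon\le\frac12\E[v],\qquad \E[v]\le\E\sqrt{vg}.
\end{equation}

\subsubsection{The limit $v$ is tail measurable}
Let $f$ be a function of finitely many of $E_0,E_{-1},\dots$, with $|f|\le1$. Fix $L\ge1$ and put $d=f-\E[f\mid\F_{-L}]$. Then $d_t$ is $\F_t$-measurable and $\E[d_t\mid\F_{t-L}]=0$.

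For constants $c_t\in[0,\B]$, the sum $\sum_{t=1}^nc_td_t$ splits into $L$ martingales according to $t\bmod L$. Each has at most $n/L+1$ increments, and each increment lies conditionally in an interval of length $2\B$. By H\"older's inequality and Hoeffding's lemma, for all real $\kappa$,
\[
\ln\E\exp\Big(\kappa\sum_tc_td_t\Big)\le\tfrac12\kappa^2\B^2L(n+L).
\]
The same bound holds when $(c_t)$ is a copy of $(m_t^2)$ that is independent of $E$. The Donsker--Varadhan inequality and \eqref{eq:leak} then give
\[
\kappa n\,\E[\bar vd]=\kappa\,\E\Big[\sum_tm_t^2d_t\Big]\le\frac{n\varepsilon\B}2+\frac12\kappa^2\B^2L(n+L).
\]
Taking $\kappa=\pm\sqrt\varepsilon$ shows that $\E[\bar vd]\to0$. Hence $\E[vf]=\E\big[v\,\E[f\mid\F_{-L}]\big]$ for every $L$. By reverse martingale convergence,
\[
\E[vf]=\E\big[v\,\E[f\mid\Tail]\big]=\E\big[\E[v\mid\Tail]\,f\big].
\]
Such functions $f$ span a dense subspace of $L^2(\F_0)$, so $v=\E[v\mid\Tail]$.

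Returning to \eqref{eq:limit},
\[
\E[v]\le\E\big[\sqrt v\ \E[\sqrt g\mid\Tail]\big]\le\sqrt{\E[v]\,\Gamma}.
\]
Thus $\E[v]\le\Gamma$. Since $C\le\Cfb$, this completes the proof of Theorem~\ref{thm:low}.

\section{Conclusion}

A finite-battery transmitter with i.i.d.\ arrivals always retains half of the AWGN capacity, and rare full recharges at low SNR show that nothing better can be guaranteed. For general stationary ergodic arrivals, we found the low-SNR capacity exactly. It is set by the amplitude that the remote past of the arrivals can predict, and it is unchanged by feedback.

Several problems remain. The exact capacity at moderate SNR is still unknown. Theorem~\ref{thm:low} fixes the arrival process before letting the SNR vanish, and it would be useful to describe the transition in which slowly varying arrivals become trackable by the receiver. The optimal constant in Theorem~\ref{thm:half} when the receiver sees the arrivals is not determined here.

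\appendices

\section{Proof of Inequality \eqref{eq:gaussgoal}}\label{app:gauss}

Let $y=1/\sqrt{1+\mu}$ and $h=qy$. The hypothesis of Proposition~\ref{prop:gauss} leaves two cases.
\begin{itemize}
\item[(a)] $y\le\frac25$, that is, $\mu\ge21/4$.
\item[(b)] $\frac25<y<1$ and $q\le\mu/10=(1-y^2)/(10y^2)$.
\end{itemize}
In both cases $h\le\frac25$.

From \eqref{eq:aP} and $\ln(1+h)\ge2h/(2+h)$,
\begin{equation}\label{eq:T1}
\frac\mu{a^2}=\frac{q(1+y)^2}{2\ln(1+h)}\le\frac{(1+y)^2(2+h)}{4y}.
\end{equation}
Next,
\[
4(1+h)^4-\big(1+\tfrac52h+h^2\big)(4+6h+4h^2+h^3)=h^2\big(1-h-\tfrac52h^2-h^3\big),
\]
which is nonnegative for $h\le\frac25$. Hence
\[
\frac qu=\frac{2(1+h)^4}{y(4+6h+4h^2+h^3)}\ge\frac{1+\frac52h+h^2}{2y},\qquad
1-q+\frac qu\ge\frac{1+2y+\frac h2+h^2}{2y}.
\]
Together with \eqref{eq:aP} and \eqref{eq:T1}, this gives
\begin{equation}\label{eq:T2}
\frac P{a^2}-1\le\frac{(1+y)^2(1+\frac h2)}{1+2y+\frac h2+h^2}-1
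\le\frac{y^2\,(1+q-q^2+qy/2)}{1+2y}.
\end{equation}

Insert \eqref{eq:T1} and \eqref{eq:T2} into \eqref{eq:gaussgoal}, and use $\mu y^2=1-y^2$. Subtract $(1+y)^2/(2y)$ from both sides and multiply by $y/(1-y^2)$. It remains to show that
\begin{equation}\label{eq:final}
\frac{qy(1+y)}{4(1-y)}+\frac{y\,(1+q-q^2+qy/2)}{1+2y}\le\frac12 .
\end{equation}

In case (a), both terms increase with $y$. At $y=\frac25$ their sum is $\frac12-\frac1{18}(1-q)(5-4q)\le\frac12$.

In case (b), the first term is at most $(1+y)^2/(40y)<\frac18$. The second term is at most $\frac38$ if $2y+4qy(2+y)\le3$. The bound on $q$ gives
\[
2y+4qy(2+y)\le2y+\frac{2(1-y^2)(2+y)}{5y}\le\frac65y+\frac4{5y}+\frac25 .
\]
The right side is convex, and equals $2.88$ at $y=\frac25$ and $2.4$ at $y=1$. This proves \eqref{eq:final}.

\section{Proof of Proposition~\ref{prop:binary}}\label{app:binary}

Since $\B<10$, we have $q>\mu/10$.

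\subsection{$0<\mu\le0.49$}

Apply Lemma~\ref{lem:binary} with $y=1$, $q_0=\mu/10$ and equality in \eqref{eq:alphabeta}. Put
\[
a^2=\alpha^2\mu=\mu\,\frac{2+q_0}4,\quad
P=\beta^2\mu=\mu\,\frac{2+q_0}{3+q_0},\quad
r=\frac{a^2}{1+P},\quad p=\frac P{1+P},
\]
and take $\lambda=a/(1+P)$. The variable $Z=(\sqrt P+N)/\sqrt{1+P}$ has $\E[Z^2]=1$, $\E[Z^4]=3-2p^2$ and $\E[Z^6]\le15$. From $\ln\cosh x\le x^2/2-x^4/12+x^6/45$ we get
\[
C\ge r-\E\big[\ln\cosh(\sqrt r\,Z)\big]\ge\frac r2+r^2\Big(\frac14-\frac{p^2}6-\frac r3\Big).
\]
Here $P<\frac13$, so $p<\frac14$ and $r=p(3+q_0)/4<0.191$. The bracket is therefore at least $\frac7{40}$. Also,
\[
\frac1r=\frac2\mu-\frac2{20+\mu}+\frac{40}{30+\mu}\le\frac2\mu+\frac54 .
\]
It follows that
\[
C\ge\frac{\mu(80+64\mu)}{5(8+5\mu)^2}
\overset{\text{(i)}}\ge\frac{\mu(6+\mu)}{8(3+2\mu)}
\overset{\text{(ii)}}\ge\frac14\ln(1+\mu),
\]
where (i) is equivalent to $96-126\mu-125\mu^2\ge0$, which holds for $\mu\le0.49$; and (ii) is the standard bound $\ln(1+\mu)\le\mu(6+\mu)/(6+4\mu)$.

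\subsection{$0.49\le\mu<21/4$}

Let $c=\sqrt\mu\in[0.7,2.3]$. We split this range into the three intervals $[c_0,c_1]$ of Table~\ref{tab}. On each of them we apply Lemma~\ref{lem:binary} with $q_0=c_0^2/10$ and the listed parameters, which satisfy \eqref{eq:alphabeta} by direct substitution. Thus $C\ge G(c)$, and we need $G(c)\ge F(c)$, where
\[
G(c)=\lambda\alpha c-\Psi(\lambda,\beta c),\qquad F(c)=\tfrac14\ln(1+c^2).
\]

By Lemma~\ref{lem:psi}, $G$ is concave, so it lies above its chord. Since
\[
F''(c)=\frac{1-c^2}{2(1+c^2)^2}\ge-\frac1{16},
\]
$F$ exceeds its own chord by at most $(c_1-c_0)^2/128$. It is therefore enough that $G-F\ge(c_1-c_0)^2/128$ at the two endpoints. The table shows that this holds with more than $0.002$ to spare.

\begin{table}[h]
\centering
\caption{Parameters and endpoint values. Values of $G$ are rounded down; the last three columns are rounded up.}
\label{tab}
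\begin{tabular}{c|cccc|cc|cc|c}
\hline
$[c_0,c_1]$ & $y$ & $\alpha$ & $\beta$ & $\lambda$ & $G(c_0)$ & $G(c_1)$ & $F(c_0)$ & $F(c_1)$ & $(c_1-c_0)^2/128$\\
\hline
$[0.7,1.0]$ & 0.85 & 0.712 & 0.797 & 0.53 & 0.103 & 0.180 & 0.100 & 0.174 & 0.0008\\
$[1.0,1.6]$ & 0.75 & 0.712 & 0.780 & 0.75 & 0.183 & 0.330 & 0.174 & 0.318 & 0.0029\\
$[1.6,2.3]$ & 0.55 & 0.700 & 0.736 & 1.20 & 0.343 & 0.468 & 0.318 & 0.460 & 0.0039\\
\hline
\end{tabular}
\end{table}

\section{Proofs of the Corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:iid}}

Let $s=1-q$. The recursion $b_{t+1}=E_{t+1}+(1-E_{t+1}/\B)s^2b_t$ is a contraction, so it has a stationary solution with $b_t\in[0,\B]$ measurable with respect to $\F_t$. Put $g_t=(1-s^2)b_t$. Since $g_t\le b_t$ and $b_{t+1}\le b_t-g_t+E_{t+1}$, this is a stationary policy. As in Lemma~\ref{lem:moments}, $\E\sqrt{b_t}\ge q\sqrt{\B}+s^2\,\E\sqrt{b_t}$. By \eqref{eq:sqrt},
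\[
\Gamma\ge(\E\sqrt g)^2\ge\frac{q^2\B}{1-s^2}=\frac\mu{2-q}.
\]

Next let the arrivals be Bernoulli with $q<1$, and let $g$ be any stationary policy. Define $\gamma_i=\E[g_i\mid E_0=\B,\ E_1=\dots=E_i=0]$. Conditioning on further zero arrivals does not change this expectation, so \eqref{eq:window} gives $\sum_{i\ge0}\gamma_i\le\B$. The time since the last recharge equals $i$ with probability $qs^i$. By Jensen's inequality and the Cauchy--Schwarz inequality,
\[
\E\sqrt g\le\sum_{i\ge0}qs^i\sqrt{\gamma_i}\le\sqrt{\frac{q^2\B}{1-s^2}}.
\]
Hence $\Gamma=\mu/(2-q)$. For $q=1$ the two bounds of the corollary coincide.

Finally, if $E_t$ is constant, the policy $g=\mu$ gives $\Gamma=\mu$. Conversely, suppose $\Gamma=\mu$. The set of stationary policies is weakly compact in $L^2$ and $\E\sqrt g$ is weakly upper semicontinuous, so some $g$ has $(\E\sqrt g)^2=\mu\ge\E[g]$. This forces $g=\mu$ almost surely. Let $e$ be the smallest arrival value of positive probability. Then \eqref{eq:window} gives $n\mu\le\B+(n-1)e$ for all $n$, so $e=\mu$ and $E_t$ is constant.

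\subsection{Proof of Corollary~\ref{cor:memory}}

Take the Markov chain on $\{0,\B\}$ that leaves $\B$ with probability $q$ and leaves $0$ with probability $q^2/(1-q)$. It is irreducible and aperiodic, $\Pr(E_t=\B)=q$, and runs of zeros begin at rate $q^2$.

By \eqref{eq:window}, a policy spends at most $\B$ during each run of zeros. The ergodic theorem then gives $\E[g\,1_{\{E_0=0\}}]\le q^2\B$. Therefore
\[
\E\sqrt g\le q\sqrt{\B}+\sqrt{q^2\B}=2q\sqrt{\B},
\]
and \eqref{eq:sqrt} yields $\Gamma\le4q\mu$.

For periodic arrivals, $E_0$ is $\Tail$-measurable. The policy $g=E_0$ then gives $\Gamma=\mu$.

\end{document}
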